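\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\def\sI{\mathscr{I}}
\def\sM{\mathscr{M}}
\def\al{\alpha}
\def\hal{{\widehat{\al}}}
\def\de{\delta}
\def\la{\lambda}
\def\vep{\varepsilon}
\def\vph{\varphi}
\def\om{\omega}
\def\oti{\otimes}
\def\rti{\rtimes}

\begin{document}
\title[Ultraproducts of crossed products]
{A short proof of Tomatsu's theorem on ultraproducts of crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L10; Secondary 46L55}
\keywords{von Neumann algebra, ultraproduct, crossed product}

\begin{abstract}
We reprove Tomatsu's theorem on the ultraproduct of a crossed product
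von Neumann algebra without modular theory or weights.
The argument also determines the range of his embedding
for non-abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

An action $\al$ of a locally compact group $G$ on a von Neumann algebra $M$
induces automorphisms of the ultraproduct $M^\om$,
but they need not depend continuously on the group element.
Continuity is restored on the equicontinuous part $M_\al^\om$.
This notion goes back to Kishimoto's work on C$^*$-algebras \cite{Ki},
and Masuda and Tomatsu developed it for von Neumann algebras \cite{MT}.
See \cite{HM,SW} for recent uses.

Tomatsu \cite[Theorem 3.6]{To} proved that $M_\al^\om\rti_{\al^\om}G$
embeds canonically into $(M\rti_\al G)^\om$,
and that for abelian $G$ the range is the equicontinuous part
of the dual action.
He constructs the embedding by comparing the GNS spaces of two weights.
This requires the modular group of an ultraproduct weight \cite{AH},
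Takesaki's theorem on conditional expectations,
and calculations with dual weights and modular conjugations.
He then finds the range by constructing a second embedding for the dual
action and chasing a diagram through Takesaki duality.
More recently Arulseelan \cite{Ar} has treated families of
weight-preserving actions of abelian groups,
using standard forms, dual weights and Arveson's spectral theory.

Our purpose is to give an elementary proof of Tomatsu's theorem
in its full generality.
We show that, inside $(M\oti B(L^2(G)))^\om$,
the algebra $M_\al^\om\rti_{\al^\om}G$ consists precisely of the elements
that have a representing sequence in $M\rti_\al G$.
The embedding just reads such a sequence in $(M\rti_\al G)^\om$,
so there is nothing to construct.
Beyond the basic properties of the algebras in the statement,
the only result we quote is the classical description of a crossed product
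as a fixed point algebra.
Two ideas are taken from \cite{To}:
the approximation in Lemma \ref{lem:step} is a variant of the partition
of unity argument there,
and the range is again found with the help of the dual action.
As an application, we describe the range for arbitrary $G$
in terms of the dual coaction.

\section{Preliminary}

\subsection{Ultraproduct}
We follow \cite{AH,Oc}, and fix a free ultrafilter $\om$ on $\N$.
Let $N$ be a von Neumann algebra with separable predual.
For a faithful normal state $\vph$, the norm
$\|x\|_\vph^\sharp:=\vph(x^*x+xx^*)^{1/2}$
defines the strong$*$ topology on bounded sets.

A sequence $(x^\nu)\in\ell^\infty(N)$ is \emph{trivial}
if $x^\nu\to0$ strongly$*$ as $\nu\to\om$.
It is a \emph{multiplier} of $N$
if $(x^\nu y^\nu)$ and $(y^\nu x^\nu)$ are trivial
for all trivial $(y^\nu)$.
These sequences form C$^*$-algebras $\sI_\om(N)\subset\sM^\om(N)$,
and the quotient $N^\om:=\sM^\om(N)/\sI_\om(N)$ is a von Neumann algebra.
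We write $(x^\nu)^\om$ for the class of $(x^\nu)$.
The constant sequences make $N$ a von Neumann subalgebra of $N^\om$,
and $\vph^\om((x^\nu)^\om):=\lim_{\nu\to\om}\vph(x^\nu)$
is a faithful normal state.

All subalgebras and embeddings below are unital.
If $Q\subset N$ is a von Neumann subalgebra,
then $\sI_\om(Q)=\ell^\infty(Q)\cap\sI_\om(N)$, and therefore
\begin{equation}\label{eq:sub}
\ell^\infty(Q)\cap\sM^\om(N)\subset\sM^\om(Q).
\end{equation}

Let $K$ be a separable Hilbert space.
For $X\in N\oti B(K)$ and $f\in K$, we denote the slice
$(\id\oti\langle\,\cdot\,f,f\rangle)(X)\in N$ by $X_f$.
The next lemma is known \cite[Lemma 2.8]{MT};
we include a proof of the form we need.

\begin{lem}\label{lem:amp}
One can identify $(N\oti B(K))^\om$ with $N^\om\oti B(K)$
in such a way that the following hold.
\begin{enumerate}
\item
If $x=(x^\nu)^\om\in N^\om$ and $b\in B(K)$,
then $(x^\nu\oti b)$ is a multiplier with class $x\oti b$.
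\item
If $X=(X^\nu)^\om\in(N\oti B(K))^\om$ and $f\in K$,
then $(X_f^\nu)$ is a multiplier of $N$ with class $X_f$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N$ act on $H$, and let $(Y^\nu)$ be trivial in $N\oti B(K)$.
For $f\in K$, the sequence $y^\nu:=((Y^\nu)^*Y^\nu)_f$ is trivial, so
\[
\|Y^\nu(x^\nu\xi\oti f)\|^2
=\langle y^\nu x^\nu\xi,x^\nu\xi\rangle\to0
\qquad(\xi\in H).
\]
The same holds for $(x^\nu)^*$, so $(x^\nu\oti1)$ is a multiplier.
Hence $j(x):=(x^\nu\oti1)^\om$ is an injective $*$-homomorphism
from $N^\om$ into the relative commutant $C$ of the type I subfactor
$1\oti B(K)$, and $(N\oti B(K))^\om=C\oti B(K)$.

Let $f$ be a unit vector and $q$ the projection onto $\mathbb{C}f$.
Then $X_f^\nu\oti q=(1\oti q)X^\nu(1\oti q)$ defines a multiplier.
Testing it against $(y^\nu\oti1)$ with $(y^\nu)\in\sI_\om(N)$,
we see that $(X_f^\nu)$ is a multiplier of $N$.
Its class $a$ satisfies $j(a)\oti q=X_f\oti q$, that is, $j(a)=X_f$.
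Taking $X\in C\oti1$ shows that $j$ is onto $C$.
We identify $N^\om$ with $C$ by $j$.
\end{proof}

If $\phi$ is a faithful normal state on $B(K)$, then
$(\vph\oti\phi)^\om=\vph^\om\oti\phi$,
since both sides are normal and they agree on elementary tensors.

\subsection{Action and crossed product}
From now on, $G$ is a second countable locally compact Hausdorff group,
$K:=L^2(G)$ for a left Haar measure,
and $\la$, $\rho$ are the left and right regular representations.
Actions are assumed to be continuous.

Let $\al$ be an action of $G$ on a von Neumann algebra $M$,
whose predual need not be separable in this subsection.
For $x\in M$, let $\pi_\al(x)\in M\oti L^\infty(G)$ be the function
$s\mapsto\al_{s^{-1}}(x)$, and put $\la^\al(s):=1\oti\la(s)$.
These operators generate the crossed product
\[
Q:=M\rti_\al G\subset M\oti B(K).
\]
It is a classical fact that $Q$ is the fixed point algebra of
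$\al\oti\Ad\rho$ in $M\oti B(K)$
(\cite[Corollary X.1.22]{TaII}, \cite[Part I, Section 3]{vD}).
In terms of slices, this says that for $X\in M\oti B(K)$,
\begin{equation}\label{eq:fix}
X\in M\rti_\al G
\iff
\al_s(X_f)=X_{\rho(s)f}\ \text{ for all } s\in G,\ f\in K.
\end{equation}

Let $W\in Q\oti L^\infty(G)$ be the unitary $t\mapsto\la^\al(t)$,
and consider the normal embedding
\[
\theta:=\Ad W\circ(\pi_\al\oti\id)\colon M\oti B(K)\to Q\oti B(K).
\]
The identities $\la^\al(t)\pi_\al(\al_{t^{-1}}(x))\la^\al(t)^*=\pi_\al(x)$
and $\la^\al(t)\la^\al(s^{-1}t)^*=\la^\al(s)$ give
\begin{equation}\label{eq:theta}
\theta(\pi_\al(x))=\pi_\al(x)\oti1,
\qquad
\theta(\la^\al(s))=\la^\al(s)\oti\la(s).
\end{equation}

When $G$ is abelian, the dual action $\hal$ of $\widehat G$ on $Q$
fixes $\pi_\al(M)$ pointwise and satisfies
$\hal_p(\la^\al(s))=\overline{\langle s,p\rangle}\la^\al(s)$.
The Fourier transform $L^2(G)\to L^2(\widehat G)$ with kernel
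$\langle s,p\rangle$ turns $\la(s)$ into multiplication by
$\langle s,\cdot\rangle$.
Identifying the two spaces in this way, we obtain from \eqref{eq:theta}
\begin{equation}\label{eq:dual}
\theta(z)=\pi_\hal(z)\qquad(z\in Q).
\end{equation}
This is the elementary part of Takesaki duality \cite{Ta},
and the only part we use.

\section{Main result}

\subsection{Equicontinuous parts}
In the rest of the paper, $M$ has separable predual
and $\al$ is an action of $G$ on $M$.

\begin{defn}
A sequence $(x^\nu)\in\ell^\infty(M)$ is
\emph{$(\al,\om)$-equicontinuous} if each $\sigma$-strong$*$
neighbourhood of $0$ contains
$\{\al_s(x^\nu)-x^\nu\mid s\in U,\ \nu\in A\}$
for some neighbourhood $U$ of the unit of $G$ and some $A\in\om$.
\end{defn}

The classes of the $(\al,\om)$-equicontinuous multipliers form a
von Neumann subalgebra $M_\al^\om$ of $M^\om$ containing $M$,
and $\al_s^\om((x^\nu)^\om):=(\al_s(x^\nu))^\om$
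is a continuous action on it
(see \cite[Chapter 3]{MT} and \cite[Section 1]{SW}).
By Lemma \ref{lem:amp}, we have
\[
M_\al^\om\rti_{\al^\om}G\subset M^\om\oti B(K)=(M\oti B(K))^\om.
\]

\subsection{Main results}
For an inclusion $Q\subset N$ of von Neumann algebras
with separable preduals, put
\[
D(Q,N):=\{(z^\nu)^\om\in N^\om\mid(z^\nu)\in\ell^\infty(Q)\cap\sM^\om(N)\}.
\]
By \eqref{eq:sub}, taking the class of the same sequence in $Q^\om$
defines an injective $*$-homomorphism $\iota\colon D(Q,N)\to Q^\om$.
No conditional expectation onto $Q$ is assumed.

\begin{lem}\label{lem:D}
$D(Q,N)$ is a von Neumann subalgebra of $N^\om$, and $\iota$ is normal.
\end{lem}
\begin{proof}
Fix a faithful normal state $\psi$ on $N$,
and let $x=(x^\nu)^\om$ be a contraction in the weak closure of $D(Q,N)$.
Let $d_\nu$ be the $\|\cdot\|_\psi^\sharp$-distance
from $x^\nu$ to the unit ball of $Q$.
A contraction $z\in D(Q,N)$ lifts to a contraction in the C$^*$-algebra
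$\ell^\infty(Q)\cap\sM^\om(N)$, so
$\lim_{\nu\to\om}d_\nu\leq\|x-z\|_{\psi^\om}^\sharp$.
By Kaplansky's density theorem, the limit is $0$.
Choose contractions $z^\nu\in Q$ with
$\|x^\nu-z^\nu\|_\psi^\sharp<d_\nu+1/\nu$.
Then $(x^\nu-z^\nu)$ is trivial,
so $(z^\nu)$ is a multiplier of $N$ with class $x$.
Thus $x\in D(Q,N)$.
The map $\iota$ is normal because $(\psi|_Q)^\om\circ\iota=\psi^\om$
on $D(Q,N)$, and both states are faithful and normal.
\end{proof}

The next lemma corresponds to \cite[Lemmas 3.4 and 3.5]{To}.
A single estimate proves both of its assertions.

\begin{lem}\label{lem:step}
Let $(x^\nu)$ be an $(\al,\om)$-equicontinuous multiplier of $M$
with class $x$.
Then $(\pi_\al(x^\nu))$ is a multiplier of $M\oti B(K)$
with class $\pi_{\al^\om}(x)$.
\end{lem}
\begin{proof}
We may assume $\|x^\nu\|\leq1$.
Put $F^\nu:=\pi_\al(x^\nu)$ and $F:=\pi_{\al^\om}(x)$,
viewed as functions on $G$, so that $F(s)=(F^\nu(s))^\om$.
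Take faithful normal states $\vph$ on $M$ and $\phi$ on $B(K)$.
Put $\psi:=\vph\oti\phi$,
and let $\mu$ be the probability measure $E\mapsto\phi(1_E)$ on $G$.

Let $\vep>0$ and $t\in G$.
Since $F^\nu(s)-F^\nu(t)=\al_{t^{-1}}(\al_{ts^{-1}}(x^\nu)-x^\nu)$,
there are an open neighbourhood $U_t$ of $t$ and $A_t\in\om$ such that
\begin{equation}\label{eq:osc}
\|F^\nu(s)-F^\nu(t)\|_\vph^\sharp\leq\vep
\qquad(s\in U_t,\ \nu\in A_t).
\end{equation}
Choose a compact set whose complement has $\mu$-measure at most $\vep^2$,
and split it into finitely many disjoint Borel sets $E_j\subset U_{t_j}$.
By Lemma \ref{lem:amp}(1), the step functions
$S^\nu:=\sum_jF^\nu(t_j)\oti1_{E_j}$
form a multiplier with class $S:=\sum_jF(t_j)\oti1_{E_j}$.
For $\nu\in\bigcap_jA_{t_j}$, we have
\[
\big(\|F^\nu-S^\nu\|_\psi^\sharp\big)^2
=\int_G\big(\|F^\nu(s)-S^\nu(s)\|_\vph^\sharp\big)^2\,d\mu(s)
\leq\vep^2+2\vep^2\leq(2\vep)^2.
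\]
Letting $\nu\to\om$ in \eqref{eq:osc},
we get $\|F-S\|_{\psi^\om}^\sharp\leq2\vep$ by the same calculation.

Now let $(X^\nu)$ be any multiplier with class $F\in(M\oti B(K))^\om$.
Then
\[
\lim_{\nu\to\om}\|F^\nu-X^\nu\|_\psi^\sharp
\leq2\vep+\|S-F\|_{\psi^\om}^\sharp\leq4\vep.
\]
As $\vep$ is arbitrary, $(F^\nu-X^\nu)$ is trivial.
Hence $(F^\nu)$ is also a multiplier with class $F$.
\end{proof}

\begin{lem}\label{lem:key}
One has $M_\al^\om\rti_{\al^\om}G=D(M\rti_\al G,\,M\oti B(K))$.
\end{lem}
\begin{proof}
The right-hand side is a von Neumann algebra by Lemma \ref{lem:D}.
It contains the constants $1\oti\la(s)$,
and it contains $\pi_{\al^\om}(M_\al^\om)$ by Lemma \ref{lem:step}.
So it contains the left-hand side.

Conversely, let $z=(z^\nu)^\om\in(M\oti B(K))^\om$
with $z^\nu\in M\rti_\al G$, and let $f\in K$.
By \eqref{eq:fix}, we have $\al_s(z_f^\nu)=z_{\rho(s)f}^\nu$, whence
\[
\|\al_s(z_f^\nu)-z_f^\nu\|\leq2\|z^\nu\|\,\|f\|\,\|\rho(s)f-f\|.
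\]
Thus $(z_f^\nu)$ is $(\al,\om)$-equicontinuous.
Lemma \ref{lem:amp}(2) now gives
$z_f\in M_\al^\om$ and $\al_s^\om(z_f)=z_{\rho(s)f}$.
By polarization, all matrix entries of $z$ lie in $M_\al^\om$,
so $z\in M_\al^\om\oti B(K)$.
Applying \eqref{eq:fix} to $\al^\om$,
we conclude that $z\in M_\al^\om\rti_{\al^\om}G$.
\end{proof}

\begin{thm}[Tomatsu]\label{thm:main}
Let $G$ be a second countable locally compact Hausdorff group,
acting by $\al$ on a von Neumann algebra $M$ with separable predual.
\begin{enumerate}
\item
There is a normal embedding
$\Phi_\al\colon M_\al^\om\rti_{\al^\om}G\to(M\rti_\al G)^\om$ with
\[
\Phi_\al(\pi_{\al^\om}(x))=(\pi_\al(x^\nu))^\om,
\qquad
\Phi_\al(\la^{\al^\om}(s))=\la^\al(s)^\om
\]
for all $x=(x^\nu)^\om\in M_\al^\om$ and $s\in G$.
\item
If $G$ is abelian, the range of $\Phi_\al$ is $(M\rti_\al G)_\hal^\om$.
\end{enumerate}
\end{thm}
\begin{proof}
(1).
By Lemmas \ref{lem:D} and \ref{lem:key}, we can take $\Phi_\al:=\iota$.
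The first formula is Lemma \ref{lem:step},
and the second holds because $\iota$ preserves constant sequences.

(2).
Put $Q:=M\rti_\al G$.
The sequences in (1) are termwise fixed by $\hal$ or constant,
so the range of $\Phi_\al$ is contained in $Q_\hal^\om$.
Conversely, let $(z^\nu)$ be an $(\hal,\om)$-equicontinuous
multiplier of $Q$.
By Lemma \ref{lem:step} for $\hal$ and \eqref{eq:dual},
$(\theta(z^\nu))$ is a multiplier of $Q\oti B(K)$.
By \eqref{eq:sub}, it is a multiplier of the subalgebra
$\theta(M\oti B(K))$.
So $(z^\nu)$ is a multiplier of $M\oti B(K)$,
and its class in $Q^\om$ lies in the range of $\iota=\Phi_\al$.
\end{proof}

\section{Application}

\subsection{The range for non-abelian groups}
After \cite[Theorem 3.6]{To}, Tomatsu raises the question of extending
the theorem to general locally compact groups or quantum groups
through a suitable notion of equicontinuity.
We give an answer for groups.
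The notion we use is suggested by the converse of Lemma \ref{lem:step}.

\begin{lem}\label{lem:conv}
Let $(x^\nu)\in\ell^\infty(M)$.
If $(\pi_\al(x^\nu))$ is a multiplier of $M\oti B(K)$,
then $(x^\nu)$ is an $(\al,\om)$-equicontinuous multiplier of $M$.
\end{lem}
\begin{proof}
It is a multiplier by \eqref{eq:sub}.
Suppose it is not equicontinuous.
Take a faithful normal state $\vph$ on $M$
and a decreasing neighbourhood basis $(U_k)$ at the unit $e$ of $G$.
For some $\vep>0$, all the sets
\[
A_k:=\Big\{\nu\geq k\;\Big|\;
\sup_{s\in U_k}\|\al_s(x^\nu)-x^\nu\|_\vph^\sharp>\vep\Big\}
\]
belong to $\om$.
For $\nu\in A_k\setminus A_{k+1}$, choose $s_\nu\in U_k$ with
$\|\al_{s_\nu}(x^\nu)-x^\nu\|_\vph^\sharp>\vep$,
and put $s_\nu:=e$ for $\nu\notin A_1$.
Then $s_\nu\to e$ along $\om$,
so $(\la^\al(s_\nu))$ is a multiplier with class $1$.
Conjugating $(\pi_\al(x^\nu))$ by it shows that
$(\pi_\al(\al_{s_\nu}(x^\nu)-x^\nu))$ is trivial.
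This contradicts the choice of $s_\nu$.
\end{proof}

By \eqref{eq:theta}, the restriction $\de$ of $\theta$ to
$Q=M\rti_\al G$ is the dual coaction.
We define its \emph{equicontinuous part} to be
\[
Q_\de^\om:=\{(z^\nu)^\om\in Q^\om\mid(\de(z^\nu))\in\sM^\om(Q\oti B(K))\}.
\]
For abelian $G$, this equals $Q_\hal^\om$
by \eqref{eq:dual} and Lemmas \ref{lem:step} and \ref{lem:conv}.

\begin{thm}
For every second countable locally compact Hausdorff group $G$,
the map $\Phi_\al$ is an isomorphism from $M_\al^\om\rti_{\al^\om}G$
onto $(M\rti_\al G)_\de^\om$.
\end{thm}
\begin{proof}
Lemma \ref{lem:D}, applied to $\de(Q)\subset Q\oti B(K)$,
shows that $Q_\de^\om$ is a von Neumann subalgebra of $Q^\om$.
It contains the constants.
By \eqref{eq:theta} and Lemma \ref{lem:amp}(1),
it also contains $\Phi_\al(\pi_{\al^\om}(M_\al^\om))$,
and hence the whole range of $\Phi_\al$.
Conversely, if $(\de(z^\nu))$ is a multiplier of $Q\oti B(K)$,
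then $(z^\nu)$ is a multiplier of $M\oti B(K)$
by \eqref{eq:sub} applied to $\theta(M\oti B(K))$.
So $(z^\nu)^\om$ lies in the range of $\iota=\Phi_\al$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
H. Ando and U. Haagerup,
\emph{Ultraproducts of von Neumann algebras},
J. Funct. Anal. \textbf{266} (2014), 6842--6913.

\bibitem{Ar}
J. Arulseelan,
\emph{Model theory of general von Neumann algebras II:
group actions and crossed products},
arXiv:2512.00224.

\bibitem{HM}
C. Houdayer and A. Marrakchi,
\emph{The classification of flows on $\mathrm{II}_1$ factors
and Connes' bicentralizer problem},
arXiv:2609.11462.

\bibitem{Ki}
A. Kishimoto,
\emph{A Rohlin property for one-parameter automorphism groups},
Comm. Math. Phys. \textbf{179} (1996), 599--622.

\bibitem{MT}
T. Masuda and R. Tomatsu,
\emph{Rohlin flows on von Neumann algebras},
Mem. Amer. Math. Soc. \textbf{244} (2016), no.~1153.

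\bibitem{Oc}
A. Ocneanu,
\emph{Actions of discrete amenable groups on von Neumann algebras},
Lecture Notes in Math. \textbf{1138}, Springer, 1985.

\bibitem{SW}
G. Szab\'o and L. Wouters,
\emph{Dynamical McDuff-type properties for group actions
on von Neumann algebras},
arXiv:2301.11748.

\bibitem{Ta}
M. Takesaki,
\emph{Duality for crossed products and the structure
of von Neumann algebras of type III},
Acta Math. \textbf{131} (1973), 249--310.

\bibitem{TaII}
M. Takesaki,
\emph{Theory of operator algebras II},
Encyclopaedia Math. Sci. \textbf{125}, Springer, 2003.

\bibitem{To}
R. Tomatsu,
\emph{Ultraproducts of crossed product von Neumann algebras},
Illinois J. Math. \textbf{61} (2017), 275--286; arXiv:1705.00837.

\bibitem{vD}
A. Van Daele,
\emph{Continuous crossed products and type III von Neumann algebras},
London Math. Soc. Lecture Note Ser. \textbf{31},
Cambridge Univ. Press, 1978.

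\end{thebibliography}

\end{document}
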